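\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\Er}{E_{\mathrm r}}
\newcommand{\Eex}{E_{\mathrm{ex}}}
\newcommand{\Qu}{Q_{\mathrm u}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title{The Random-Coding Exponent is the\\ Best Invariant Universal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moeini, Dalai and Guill\'en i F\`abregas recently gave two discrete memoryless channels (DMCs) on which the expurgated exponent cannot be attained simultaneously at low rates. We determine the exact loss and show that it occurs for every channel. For every DMC $W$ there are two channels, equivalent to $W$ and differing only by a permutation of the outputs, whose best common error exponent equals the random-coding exponent of $W$ at every rate. Hence, among exponents that assign equal values to equivalent channels, the universally attainable ones are exactly those dominated by a random-coding exponent. At rate zero, we characterize all simultaneously attainable exponents for any finite family. Finally, with equiprobable inputs, the expurgated exponent is universally attainable at all rates if and only if the input and output alphabets are both binary.
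\end{abstract}

\section{Introduction}

A code for a known discrete memoryless channel (DMC) can achieve both the random-coding and the expurgated exponent \cite{gallager}. The first is optimal at high rates and the second at rate zero \cite{sgb}. The first survives when the channel is unknown: for each input distribution, one codebook with maximum mutual information (MMI) decoding attains it on all DMCs \cite[Ch.~10]{ck}. Csisz\'ar and K\"orner \cite{ck81} asked whether the same is true of the second, and stated that it is for binary symmetric channels (BSCs).

Moeini, Dalai and Guill\'en i F\`abregas \cite{mdg} answered this question in the negative. They gave two channels with two inputs and four outputs, each equivalent to a BSC with crossover probability $\varepsilon$, on one of which any code has exponent at most $\log(2/(1-\varepsilon))$. This is below the expurgated exponent when $\varepsilon<0.0149\ldots$ and the rate is small enough. They also showed that MMI decoding and its stochastic version fail on each of these channels, contrary to a statement in \cite{tm}. Their bound does not depend on the rate. It leaves open which exponent can actually be attained, and which channels and alphabets are affected. Universality is also known to fail with feedback \cite{tt}, with erasure and list decoding \cite{hwm}, and for classical-quantum channels \cite{whmc}.

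Our main result is that all of the gain over random coding is lost. For \emph{every} DMC $W$ we construct two channels equivalent to $W$ whose best common exponent is \emph{exactly} the random-coding exponent of $W$, at \emph{every} rate (Theorem~\ref{thm:main}). For the BSC these are the two channels of \cite{mdg}. We deduce a complete description of the universally attainable exponents that do not distinguish equivalent channels (Theorem~\ref{thm:inv}). We also obtain the exact reliability function of our channels under MMI decoding (Theorem~\ref{thm:mmi}).

The construction enlarges the output alphabet, so we also study fixed alphabets. At rate zero we give a single-letter characterization of all attainable exponents (Theorem~\ref{thm:zero}). It shows that, with three or more outputs, an arbitrarily small uncertainty about the channel can already rule out the expurgated exponent (Theorem~\ref{thm:local}). For equiprobable inputs, the expurgated exponent is universally attainable at all rates only for binary inputs and outputs, and it fails at every rate if there are more outputs than inputs (Theorem~\ref{thm:alph}). This settles the case of binary inputs. With at least three inputs and no more outputs than inputs, we prove failure only at small rates.

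The main converse rests on pure noise imitating a codeword, an effect familiar from asynchronous communication \cite{tcw,merhav}. The rate-zero converse uses Koml\'os's Ramsey argument \cite{komlos}, which was brought to coding theory by Blinovsky and developed in \cite{bd,bgd}. The matching decoder is the competitive minimax rule of Feder and Merhav \cite{fm}.

Section~\ref{sec:prem} fixes notation. Section~\ref{sec:main} proves the main result, and Section~\ref{sec:mmi} treats MMI decoding. Sections~\ref{sec:zero} and~\ref{sec:alph} deal with rate zero and with fixed alphabets. Three lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prem}

Alphabets are finite, $|\mcl X|\ge2$, logarithms are natural, and $0\cdot\infty=0$. We write $h_2$ for the binary entropy function, $\Qu$ for the equiprobable distribution on $\mcl X$, and $\hat P_{\bs x}$, $\hat P_{\bs x\bs x'}$ for types and joint types. A channel is \emph{positive} if all its transition probabilities are. We write $V\ll W$ if $V(y|x)>0$ implies $W(y|x)>0$ for all $x,y$. A distribution $S$ on $\mcl Y$ is identified with the channel whose rows all equal $S$. Recall that $I(Q,V)\le D(V\|S|Q)$, with equality for the output distribution $S=QV$.

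A code $(f,\phi)$ has $M$ codewords $\bs x_m=f(m)\in\mcl X^n$ and a decoder $\phi$. Its error probability on $W$ for message $m$ is $p_{e,m}(W)$, with average $p_e(W)$ and maximum $p_{e,\max}(W)$. The MMI decoder maximizes the mutual information of $\hat P_{\bs x_m\bs y}$ over $m$. The random-coding and expurgated exponents are
\begin{align}
\Er(R,Q,W)&\triangleq\min_V\; D(V\|W|Q)+[I(Q,V)-R]^+,\label{eq:Er}\\
\Eex(R,Q,W)&\triangleq\min_{\substack{P_X=P_{X'}=Q\\ I_P(X;X')\le R}}\mathbb E_P[d_W(X,X')]+I_P(X;X')-R,\label{eq:Eex}
\end{align}
where $d_W(x,x')\triangleq-\log\sum_y\sqrt{W(y|x)W(y|x')}$. Omitting $Q$ means maximizing over it. We have $\Eex(0,Q,W)=\sum_{x,x'}Q(x)Q(x')d_W(x,x')$, and $\Eex(R,Q,W)$ is continuous at $R=0$ if $W$ is positive.

\begin{definition}[{cf.\ \cite[Def.~10.7]{ck}}]\label{def:univ}
Let $\mcl W$ be a family of channels from $\mcl X$ to $\mcl Y$. A function $E^*:\mcl W\to(-\infty,\infty]$ is \emph{universally attainable} over $\mcl W$ at rate $R>0$ if, for each $\delta>0$ and all large $n$, some code of rate at least $R-\delta$ has $p_{e,\max}(W)\le\exp[-n(E^*(W)-\delta)]$ for all $W\in\mcl W$.
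\end{definition}

Letting $\delta$ decrease slowly with $n$ gives one sequence of codes with $M_n\to\infty$ and
\begin{align}\label{eq:attain}
\liminf_{n\to\infty}\frac1n\log M_n\ge R,\qquad
\liminf_{n\to\infty}-\frac1n\log p_{e,\max}(W)\ge E^*(W)\quad\text{for all }W\in\mcl W.
\end{align}
We say that such a sequence \emph{attains} $E^*$ at rate $R$, and here we also allow $R=0$. Our converses use only \eqref{eq:attain}, and only along a subsequence of blocklengths. For finite $\mcl W$, average and maximal error probabilities are interchangeable: discarding each message with $p_{e,m}(W)>2|\mcl W|p_e(W)$ for some $W$ removes at most half of the messages. The \emph{reliability function} $E(R,\mcl W)$ is the supremum of the constants that can be attained over $\mcl W$ at rate $R$.

A sequence of codes has \emph{composition} $Q$ if $\max_m\|\hat P_{\bs x_m}-Q\|_1\to0$. In a converse we may always assume that it has some composition. To see this, split the simplex into at most $\min\{n,\sqrt{M_n}\}$ cells of vanishing diameter, keep the codewords whose types lie in the most populated cell, and pass to a subsequence. If $R>0$, we may further keep a single type class. We use two classical results.

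\begin{theorem}[{\cite[Thms.~10.2, 10.3 and 10.8]{ck}}]\label{thm:ck}
Let $R>0$.
\begin{enumerate}
\item[(a)] For every $Q$, the function $\Er(R,Q,\cdot)$ is universally attainable at rate $R$ over all channels from $\mcl X$ to $\mcl Y$, by codes of composition $Q$ with MMI decoding and any tie-breaking rule.
\item[(b)] (Sphere packing.) If codes of composition $Q$ attain $E$ on $W$ at rate $R$, then $E\le D(V\|W|Q)$ for every $V\ll W$ with $I(Q,V)<R$.
\end{enumerate}
\end{theorem}

Since $\Er$ is continuous in $R$, a diagonal argument shows that $\Er(0,Q,\cdot)$ is attained at rate zero.

\section{A Counterexample for Every Channel}\label{sec:main}

Given a DMC $W$ and a distribution $S$ on $\mcl Y$, define two channels with output alphabet $\mcl Y^2$ by
\begin{align}
(W\otimes S)(y,z|x)\triangleq W(y|x)S(z),\qquad (S\otimes W)(y,z|x)\triangleq S(y)W(z|x).
\end{align}
The receiver sees the output of $W$ next to pure noise. If it knows which is which, it can ignore the noise. Both channels have the same $d_W$ as $W$, and hence the same expurgated exponent. They also have the same random-coding exponent, because marginalizing a test channel cannot increase either term of \eqref{eq:Er}, while $V\otimes S$ gives the same values as $V$. By Theorem~\ref{thm:ck}(a), $\Er(R,Q,W)$ is therefore attained on both channels at once. We show that for a suitable $S$ nothing better is possible.

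\subsection{A bound for every code}

Fix a channel $V$ with $V\ll W$ and $V\ll S$, and any code with $M\ge2$ messages. Let $\sigma^2$ be the largest of the variances of $\log\frac{V(Y|x)}{W(Y|x)}$ and $\log\frac{V(Y|x)}{S(Y)}$, over $x\in\mcl X$, when $Y\sim V(\cdot|x)$. Put
\begin{align}
a\triangleq n\max_m D(V\|W|\hat P_{\bs x_m})+3\sigma\sqrt n,\qquad
b\triangleq n\max_m D(V\|S|\hat P_{\bs x_m})+3\sigma\sqrt n .
\end{align}
Let $v_m(\bs y)$ equal $V^n(\bs y|\bs x_m)$ if this is at most $\min\{e^aW^n(\bs y|\bs x_m),e^bS^n(\bs y)\}$, and zero otherwise. By Chebyshev's inequality,
\begin{align}\label{eq:vm}
v_m(\bs y)\le e^aW^n(\bs y|\bs x_m),\qquad v_m(\bs y)\le e^bS^n(\bs y),\qquad \frac79\le\sum_{\bs y}v_m(\bs y)\le1 .
\end{align}
Let $\psi(\bs y)$ be a message maximizing $v_m(\bs y)$, and set $g(\bs y)\triangleq v_{\psi(\bs y)}(\bs y)$ and $G\triangleq\sum_{\bs y}g(\bs y)$.

Suppose first that $G\le2M/3$, so that the functions $v_m$ overlap substantially. For every $\bs z$,
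\begin{align}
\sum_m\sum_{\bs y:\,\phi(\bs y,\bs z)\ne m}v_m(\bs y)=\sum_{m,\bs y}v_m(\bs y)-\sum_{\bs y}v_{\phi(\bs y,\bs z)}(\bs y)\ge\frac{7M}9-G\ge\frac M9 .
\end{align}
Averaging over $\bs z\sim S^n$ and using \eqref{eq:vm} gives $p_e(W\otimes S)\ge e^{-a}/9$.

Suppose now that $G>2M/3$. In this case the noise often resembles a codeword. Keeping only the message $\psi(\bs y)$ for each output $(\bs y,\bs z)$, we get
\begin{align}
Mp_e(W\otimes S)&\ge\sum_{\bs y,\bs z}W^n(\bs y|\bs x_{\psi(\bs y)})S^n(\bs z)\one\{\phi(\bs y,\bs z)\ne\psi(\bs y)\}\notag\\
&\ge e^{-a-b}\sum_{\bs y,\bs z}g(\bs y)g(\bs z)\one\{\phi(\bs y,\bs z)\ne\psi(\bs y)\}.
\end{align}
The same bound holds for $S\otimes W$ with $\psi(\bs z)$ in the indicator. When $\psi(\bs y)\ne\psi(\bs z)$, at least one of the two indicators equals one. Moreover, $\sum_{\bs z:\psi(\bs z)=m}g(\bs z)\le1$ for each $m$. Hence
\begin{align}
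M\big[p_e(W\otimes S)+p_e(S\otimes W)\big]
&\ge e^{-a-b}\sum_{\bs y}g(\bs y)\sum_{\bs z:\,\psi(\bs z)\ne\psi(\bs y)}g(\bs z)\notag\\
&\ge e^{-a-b}G(G-1)\ge e^{-a-b}\frac{M^2}9,
\end{align}
where we used $G-1>2M/3-M/2=M/6$.

In both cases,
\begin{align}\label{eq:finite}
p_e(W\otimes S)+p_e(S\otimes W)\ge\frac19\,e^{-a}\min\{1,Me^{-b}\}.
\end{align}
Consequently, if codes of composition $Q$ attain the exponent $E$ on both channels at rate $R\ge0$, then
\begin{align}\label{eq:key}
E\le D(V\|W|Q)+[D(V\|S|Q)-R]^+ .
\end{align}

\subsection{The choice of the noise}

For $S=QV$, the right-hand side of \eqref{eq:key} is the objective function in \eqref{eq:Er}. However, $S$ must be chosen before the code, and we want one choice for all $Q$ and $R$. We first claim that if $V_1\ll W$, $V_1\ll S$ and $D(V_1\|W|Q)+D(V_1\|S|Q)\le C$, then
\begin{align}\label{eq:claim}
E\le\max\{C-R,\ \Er(R,Q,W)\}.
\end{align}

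If $D(V_1\|S|Q)\ge R$, this follows from \eqref{eq:key} with $V=V_1$. Otherwise $I(Q,V_1)<R$. Let $V_0\ll W$ be a minimizer in \eqref{eq:Er}, put $V_t=(1-t)V_0+tV_1$, and let $t_0$ be the infimum of the $t\in[0,1]$ with $I(Q,V_t)<R$. Apply Theorem~\ref{thm:ck}(b) to $W\otimes S$ with the test channels $V_t\otimes S$, for such $t$ tending to $t_0$. This gives $E\le D(V_{t_0}\|W|Q)$. If $t_0=0$, then $E\le\Er(R,Q,W)$. If $t_0>0$, then $I(Q,V_{t_0})=R$, so $E$ is at most the value at $t_0$ of
\begin{align}
t\mapsto D(V_t\|W|Q)+I(Q,V_t)-R .
\end{align}
This function is convex. It is at most $\Er(R,Q,W)$ at $t=0$ and at most $C-R$ at $t=1$, which proves \eqref{eq:claim}.

Now let $\alpha$ be the point of least Euclidean norm in the convex hull of the vectors $\sqrt{W(\cdot|x)}$, $x\in\mcl X$. Then $R_0\triangleq-\log\|\alpha\|^2$ is the cutoff rate of $W$, and $\Er(R,W)\ge R_0-R$ \cite[Ch.~5]{gallager}, \cite[Ch.~10]{ck}. Define
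\begin{align}\label{eq:Sstar}
S^*(y)\triangleq\frac{\alpha(y)^2}{\|\alpha\|^2},\qquad
c_x\triangleq\sum_y\sqrt{W(y|x)S^*(y)},\qquad
V_1(y|x)\triangleq\frac{\sqrt{W(y|x)S^*(y)}}{c_x}.
\end{align}
The minimality of $\alpha$ gives $\langle\sqrt{W(\cdot|x)},\alpha\rangle\ge\|\alpha\|^2$, that is, $c_x\ge\|\alpha\|$ for every $x$. Thus, for every $Q$,
\begin{align}
D(V_1\|W|Q)+D(V_1\|S^*|Q)=-2\sum_xQ(x)\log c_x\le R_0 .
\end{align}
By \eqref{eq:claim}, $E\le\Er(R,W)$, whatever the composition of the codes.

If instead a composition $Q$ of full support is prescribed, let $V_1$ be a minimizer in \eqref{eq:Er} at rate zero, and put $S_Q\triangleq QV_1$. Then \eqref{eq:claim} holds with $C=\Er(0,Q,W)$, and $C-R\le\Er(R,Q,W)$ by \eqref{eq:Er}. We have proved our main result.

\begin{theorem}\label{thm:main}
For every DMC $W$, with $S^*$ as in \eqref{eq:Sstar},
\begin{align}
E\big(R,\{W\otimes S^*,\,S^*\otimes W\}\big)=\Er(R,W)\qquad\text{for all }R\ge0 .
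\end{align}
For every $Q$ of full support and all $R\ge0$, the best exponent attained on both $W\otimes S_Q$ and $S_Q\otimes W$ by codes of composition $Q$ is $\Er(R,Q,W)$.
\end{theorem}

\begin{remark}
The expurgated exponent is therefore attainable on the first pair if and only if $\Eex(R,W)\le\Er(R,W)$. Every channel of positive capacity violates this inequality at small rates \cite[Ch.~5]{gallager}, and so yields a counterexample.
\end{remark}

\begin{remark}
For a BSC, $S^*$ is equiprobable and the pair is that of \cite{mdg}. Theorem~\ref{thm:main} replaces the bound $\log(2/(1-\varepsilon))$ by the exact exponent, for all $0<\varepsilon<1/2$. The expurgated exponent fails precisely when $R<\log2-h_2(\lambda/(1+\lambda))$, where $\lambda=2\sqrt{\varepsilon(1-\varepsilon)}$. For $\varepsilon=0.001$ this threshold is about $0.675$ bits, whereas the argument of \cite{mdg} reaches $0.1865$ bits.
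\end{remark}

\subsection{Invariant exponents}

Let $E^*$ be defined on all DMCs with input alphabet $\mcl X$. Call it \emph{invariant} if it is unchanged by one-to-one relabelings of the outputs into any finite alphabet, and by replacing $W$ with $W\otimes S$. The random-coding and expurgated exponents are invariant. So is every exponent defined through the average error probability of maximum-likelihood decoding, such as that of the typical random code.

Fix $R>0$ and an invariant $E^*$. Suppose that for every $Q$ there is a channel $W_Q$ with $E^*(W_Q)>\Er(R,Q,W_Q)$. Let $V_Q\ll W_Q$ be a corresponding minimizer in \eqref{eq:Er}. Let $\tilde S_Q$ be the mixture of $QV_Q$ with the equiprobable output distribution, the latter having weight $\eta>0$. Then $V_Q\ll\tilde S_Q$ and $D(V_Q\|\tilde S_Q|Q)\le I(Q,V_Q)-\log(1-\eta)$. For small $\eta$, the inequality
\begin{align}\label{eq:cover}
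D(V_Q\|W_Q|Q')+[D(V_Q\|\tilde S_Q|Q')-R]^+<E^*(W_Q)
\end{align}
holds at $Q'=Q$, and hence for all $Q'$ in a neighborhood of $Q$.

Finitely many of these neighborhoods cover the simplex. Relabel the corresponding channels $W_Q\otimes\tilde S_Q$ and $\tilde S_Q\otimes W_Q$ into a common output alphabet. A sequence of codes attaining $E^*$ on this finite family may be assumed to have some composition $Q'$, which satisfies \eqref{eq:cover} for one of the chosen $Q$. By invariance, $E^*$ equals $E^*(W_Q)$ on both channels of that pair, contradicting \eqref{eq:key}. Together with Theorem~\ref{thm:ck}(a), this gives the following characterization.

\begin{theorem}\label{thm:inv}
An invariant function $E^*$ is universally attainable at rate $R>0$ over all channels from $\mcl X$ to $\mcl Y$, for every finite $\mcl Y$, if and only if there is a distribution $Q$ such that $E^*(W)\le\Er(R,Q,W)$ for all $W$.
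\end{theorem}

Invariance cannot be omitted, since the expurgated exponent is universally attainable over the BSCs \cite{ck81,mdg}.

\section{MMI Decoding}\label{sec:mmi}

Exchanging $\bs y$ and $\bs z$ only relabels the output symbols, so it changes no empirical mutual information. Suppose that the MMI decoder breaks ties by the smallest index or uniformly at random. Then every codebook has the same error probabilities on $W\otimes S^*$ as on $S^*\otimes W$. The same holds for the stochastic version of MMI, which selects $m$ with probability proportional to a function of its empirical mutual information. Both \eqref{eq:finite} and the sphere-packing bound extend to randomized decoders by averaging. Theorems~\ref{thm:ck}(a) and~\ref{thm:main} thus give the following.

\begin{theorem}\label{thm:mmi}
For every DMC $W$ and every $R\ge0$, the reliability function of the single channel $W\otimes S^*$ under MMI decoding, with either tie-breaking rule above, equals $\Er(R,W)$. Under stochastic MMI decoding it is at most $\Er(R,W)$. This holds even if the encoder knows the channel.
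\end{theorem}

We next show that MMI decoding does attain the expurgated exponent on all channels with $\mcl X=\mcl Y=\{0,1\}$. The argument is the one given for the BSC in \cite[Sec.~V]{mdg}, with a monotonicity property in place of symmetry. Put $C(t)\triangleq\log2-h_2(t)$, so that
\begin{align}\label{eq:binex}
\Eex(R,\Qu,W)=\min_{t\in[0,1]:\,C(t)\le R}\ t\,d_W(0,1)+C(t)-R .
\end{align}

We use only the first $N=2\lfloor n/2\rfloor$ positions, and codewords with $N/2$ ones. Fix an output $\bs y$ with $w$ ones. If a codeword $\bs x$ shares $\nu$ ones with $\bs y$, then their Hamming distance is $d_{\mathrm h}(\bs x,\bs y)=N/2+w-2\nu$, and
\begin{align}
W^N(\bs y|\bs x)=W(0|0)^{N/2-w+\nu}\,W(1|0)^{w-\nu}\,W(0|1)^{N/2-\nu}\,W(1|1)^{\nu}.
\end{align}
The likelihood is thus monotone in the distance, in a direction given by the sign of $\det W$. The empirical mutual information equals $h_2(w/N)-\frac12h_2(2\nu/N)-\frac12h_2(2(w-\nu)/N)$, which is strictly convex in $\nu$ and symmetric about $w/2$. Hence MMI maximizes $|N/2-d_{\mathrm h}(\bs x,\bs y)|$.

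If it selects $j\ne m$, then $d_{\mathrm h}(\bs x_m,\bs y)$ lies between the distances from $\bs y$ to $\bs x_j$ and to its complement $\bar{\bs x}_j$. One of these two words is therefore at least as likely as $\bs x_m$. Let $A_m(\ell)$ count the words $\bs x_j,\bar{\bs x}_j$, $j\ne m$, at distance $\ell$ from $\bs x_m$. The Bhattacharyya bound gives
\begin{align}\label{eq:bhatt}
p_{e,m}(W)\le\sum_{\ell=0}^N A_m(\ell)\,e^{-\ell\, d_W(0,1)} .
\end{align}

Take $0<\delta<R<\log2$ and $M=\lceil e^{n(R-\delta)}\rceil$, and draw $2M$ independent equiprobable words with $N/2$ ones. Then
\begin{align}
\mathbb E[A_m(\ell)]\le4M\binom N\ell\Big/\binom N{N/2}\le8(n+1)Me^{-nC(\ell/n)} .
\end{align}
By Markov's inequality and a union bound over $\ell$, each $m$ satisfies $A_m(\ell)\le16(n+1)^2Me^{-nC(\ell/n)}$ for all $\ell$ with probability at least $1/2$. In some realization we can therefore keep $M$ such words. For large $n$ they satisfy $A_m(\ell)\le e^{n[R-C(\ell/n)]}$, and in particular $A_m(\ell)=0$ when $C(\ell/n)>R$. By \eqref{eq:binex} and \eqref{eq:bhatt}, $p_{e,\max}(W)\le(n+1)e^{-n\Eex(R,\Qu,W)}$ for every $W$.

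\begin{theorem}\label{thm:binary}
For $0<R<\log2$, MMI decoding attains $\Eex(R,\Qu,\cdot)$ universally over all channels with binary input and binary output.
\end{theorem}

\section{Arbitrary Families at Rate Zero}\label{sec:zero}

We now drop invariance. Given channels $W,W'$, a distribution $P$ on $\mcl X^2$ and a channel $V$ from $\mcl X^2$ to $\mcl Y$, put
\begin{align}
D_1\triangleq\sum_{x,x'}P(x,x')D\big(V(\cdot|x,x')\big\|W(\cdot|x)\big),\qquad
D_2\triangleq\sum_{x,x'}P(x,x')D\big(V(\cdot|x,x')\big\|W'(\cdot|x')\big).
\end{align}
Call $V$ \emph{admissible} for $(W,W')$ if $V(y|x,x')>0$ implies $W(y|x)W'(y|x')>0$ for all $x,x',y$.

\begin{definition}
The distribution $P$ \emph{separates} $(\mcl W,E^*)$ if, for all $W,W'\in\mcl W$, possibly equal, and all admissible $V$, either $D_1\ge E^*(W)$ or $D_2\ge E^*(W')$.
\end{definition}

For admissible $V$, the quantities $D_1$ and $D_2$ are finite linear functions of $P$, so the separating distributions form a closed set. Let $\mcl K(\mcl X)$ be the convex hull of the product distributions $Q\times Q$. It is compact. The next two lemmas are proved in Appendix~\ref{app:a}; the second is a form of Koml\'os's result \cite{komlos,bd}.

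\begin{lemma}\label{lem:pair}
Let a sequence of codes attain $E^*$ over $\mcl W$. If, along a subsequence, the joint types of the codewords of two distinct messages converge to $P$, then $P$ separates $(\mcl W,E^*)$.
\end{lemma}

\begin{lemma}\label{lem:ramsey}
For every alphabet $\mcl A$ and $\gamma>0$ there is an $M_0$ such that any list of $M_0$ sequences over $\mcl A$ of a common length has two entries whose joint type is within $\gamma$ of $\mcl K(\mcl A)$ in $\ell_1$ distance.
\end{lemma}

\subsection{The attainable exponents}

By the two lemmas, if $E^*$ is attained at rate zero, then some $P\in\mcl K(\mcl X)$ separates. For the other direction, assume that $E^*$ is bounded and that all nonzero transition probabilities in $\mcl W$ are at least $e^{-\Lambda}$. Each divergence appearing in $D_1$ and $D_2$ is then at most $\Lambda$ for admissible $V$.

Let $P\in\mcl K(\mcl X)$ separate, and fix $\gamma>0$. Choose $\sum_u\theta_u\,Q_u\times Q_u\in\mcl K(\mcl X)$ within $\gamma$ of $P$ and with no zero entry. Split the block into segments of lengths $\theta_un+O(1)$, and draw all letters of all codewords independently, with law $Q_u$ in segment $u$. By Hoeffding's inequality there is an $r\in(0,\gamma]$ such that, for large $n$, the joint type of two given codewords has a zero entry or is farther than $2\gamma$ from $P$ with probability at most $e^{-3rn}$. A union bound gives a codebook of size $M=\lceil e^{nr}\rceil$ with no such pair. Following \cite{fm}, we decode by maximizing
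\begin{align}
\sup_{W\in\mcl W}e^{nE^*(W)}W^n(\bs y|\bs x_m).
\end{align}

Suppose that $m$ is sent over $W$, and that an output $\bs y$ of positive probability is decoded as $m'\ne m$. Then some $W'\in\mcl W$ satisfies
\begin{align}\label{eq:cmp}
e^{nE^*(W')}W'^n(\bs y|\bs x_{m'})\ge\tfrac12e^{nE^*(W)}W^n(\bs y|\bs x_m)>0 .
\end{align}
Let $V$ be the conditional type of $\bs y$ given $(\bs x_m,\bs x_{m'})$. It is admissible, because every pair of letters occurs in these codewords. Write $\hat D_1,\hat D_2$ for $D_1,D_2$ evaluated at $\hat P_{\bs x_m\bs x_{m'}}$. The two likelihoods in \eqref{eq:cmp} are $e^{-n(\hat D_2+H)}$ and $e^{-n(\hat D_1+H)}$ with the same conditional entropy $H$, so
\begin{align}
\hat D_1-E^*(W)\ge\hat D_2-E^*(W')-\tfrac1n\log2 .
\end{align}
Since $P$ separates, one of the two differences is at least $-2\gamma\Lambda$. In either case $\hat D_1\ge E^*(W)-2\gamma\Lambda-\frac1n\log2$. The outputs of conditional type $V$ have total probability at most $e^{-n\hat D_1}$. Summing over $m'$ and $V$,
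\begin{align}
p_{e,m}(W)\le2M(n+1)^{|\mcl X|^2|\mcl Y|}\exp\big[-n\big(E^*(W)-2\gamma\Lambda\big)\big].
\end{align}
As $r\le\gamma$ and $\gamma$ is arbitrary, this proves that (ii) implies (iii) below. A diagonal argument shows that (iii) implies (i).

\begin{theorem}\label{thm:zero}
Let $E^*$ be bounded, and let the nonzero transition probabilities in $\mcl W$ be bounded away from zero, as they are when $\mcl W$ is finite. The following are equivalent.
\begin{enumerate}
\item[(i)] Some sequence of codes attains $E^*$ over $\mcl W$ at rate zero.
\item[(ii)] Some $P\in\mcl K(\mcl X)$ separates $(\mcl W,E^*)$.
\item[(iii)] For every $\delta>0$, the function $E^*-\delta$ is universally attainable over $\mcl W$ at some positive rate.
\end{enumerate}
\end{theorem}

\subsection{A local counterexample}

Let $\mcl W$ be a finite family of positive channels, and take $E^*=\Eex(0,Q,\cdot)$. If (ii) fails, then by continuity $\Eex(R,Q,\cdot)$ is not attainable over $\mcl W$ at any sufficiently small rate $R$. We use two tests for (ii).

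First, take $W'=W$ and $V(y|x,x')\propto\sqrt{W(y|x)W(y|x')}$. Every $P\in\mcl K(\mcl X)$ is symmetric, so $D_1=D_2=\mathbb E_P[d_W(X,X')]$. A separating $P\in\mcl K(\mcl X)$ must therefore satisfy
\begin{align}\label{eq:test1}
\mathbb E_P[d_W(X,X')]\ge\Eex(0,Q,W)\qquad\text{for all }W\in\mcl W .
\end{align}

Second, let $P=Q\times Q$ and $(X,X')\sim P$. Write $W(y|x)=u_x(y)^2/\|u_x\|^2$ and $W'(y|x)=v_x(y)^2/\|v_x\|^2$ with positive vectors $u_x,v_x$, and put $K(u,v)\triangleq\mathbb E\log\langle u_X,v_{X'}\rangle$. For $s\in[0,1]$, the minimum over $V$ of $s[D_1-E^*(W)]+(1-s)[D_2-E^*(W')]$ is attained at $V(y|x,x')\propto W(y|x)^sW'(y|x')^{1-s}$. The norms cancel, and the minimum equals
\begin{align}\label{eq:Psi}
\Psi(s)\triangleq-\mathbb E\log\sum_yu_X(y)^{2s}v_{X'}(y)^{2-2s}+sK(u,u)+(1-s)K(v,v).
\end{align}
The minimized expression is convex in $V$ and affine in $s$. By the minimax theorem,
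\begin{align}\label{eq:test2}
\max_{s\in[0,1]}\Psi(s)<0\quad\Longrightarrow\quad Q\times Q\text{ does not separate.}
\end{align}

Now let $|\mcl Y|\ge3$, let $W$ be positive with rows not all equal, and suppose that $Q$ is the unique maximizer of $\Eex(0,\cdot,W)$. Then the only $P\in\mcl K(\mcl X)$ satisfying \eqref{eq:test1} is $Q\times Q$. Take $u_x=\sqrt{W(\cdot|x)}$ and $v=u+th$, with $t$ small and $h$ to be chosen. A Taylor expansion gives
\begin{align}
\Psi(\tfrac12)&=\tfrac12\big[K(u,u)+K(v,v)-2K(u,v)\big]=\tfrac12t^2\,\Gamma(h)+O(t^3),\\
\Gamma(h)&\triangleq\mathbb E\left[\frac{\langle h_X,h_{X'}\rangle}{\langle u_X,u_{X'}\rangle}-\frac{\langle h_X,u_{X'}\rangle\langle u_X,h_{X'}\rangle}{\langle u_X,u_{X'}\rangle^2}\right].
\end{align}

Since $\Eex(0,Q,W)>0$, two letters in the support of $Q$, say $0$ and $1$, have different rows. Choose orthonormal $e_1,e_2,e_3\in\mathbb R^{\mcl Y}$ with $u_0=e_1$ and $u_1=e_1\cos\theta+e_2\sin\theta$, where $0<\theta<\pi/2$. Set
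\begin{align}
h_0=\frac{\omega_1e_2+\omega_2e_3}{Q(0)},\qquad
h_1=\frac{\omega_1(e_1\sin\theta-e_2\cos\theta)-\omega_2e_3}{Q(1)},
\end{align}
and $h_x=0$ for the other letters. Then
\begin{align}
\Gamma(h)&=2(\omega_1^2+\omega_2^2)-\frac{2(\omega_1^2\cos\theta+\omega_2^2)}{\cos\theta}-\frac{2\omega_1^2\sin^2\theta}{\cos^2\theta}\notag\\
&=-2\omega_1^2\tan^2\theta-2\omega_2^2\Big(\frac1{\cos\theta}-1\Big),
\end{align}
which is negative for all $(\omega_1,\omega_2)\ne(0,0)$.

At $t=0$ we have $\Psi(s)=\Psi(1-s)$. Hence $\Psi'(\frac12)=t\,\mcl L(h)+O(t^2)$ for some linear functional $\mcl L$. Choose $(\omega_1,\omega_2)\ne(0,0)$ with $\mcl L(h)=0$. The second derivative $-\Psi''(s)$ is an average of variances of $2\log(u_x(Y)/v_{x'}(Y))$, and at $t=0$ the variance for $(x,x')=(0,1)$ is positive. Thus $\Psi''\le-c<0$ on $[0,1]$, uniformly for small $t$. It follows that
\begin{align}
\max_s\Psi(s)\le\Psi(\tfrac12)+\frac{\Psi'(\frac12)^2}{2c}=\tfrac12t^2\,\Gamma(h)+O(t^3)<0
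\end{align}
for small $t\ne0$. By \eqref{eq:test2}, condition (ii) fails for $\{W,W'\}$.

\begin{theorem}\label{thm:local}
Let $W$ be a positive channel with $|\mcl Y|\ge3$ and rows not all equal, and let $Q$ be the unique maximizer of $\Eex(0,\cdot,W)$. Every neighborhood of $W$ contains a channel $W'$ such that $\Eex(R,Q,\cdot)$ is not attainable over $\{W,W'\}$ at any sufficiently small rate $R\ge0$.
\end{theorem}

For binary inputs the uniqueness assumption always holds, with $Q=\Qu$.

\section{Fixed Alphabets}\label{sec:alph}

In this section $\mcl X=\{1,\ldots,k\}$, $Q=\Qu$, and $\mcl W$ consists of all channels from $\mcl X$ to $\mcl Y$.

\subsection{More outputs than inputs}

We need a positive-rate version of the converse in Theorem~\ref{thm:zero}. It follows the method of Elias and Blahut \cite{blahut,bd} and is proved in Appendix~\ref{app:b}.

\begin{lemma}\label{lem:elias}
Let codes of composition $Q$ attain $E^*$ over $\mcl W$ at rate $R>0$. Every $P_{UX}$ with $P_X=Q$ and $I(U;X)\le R$ extends to a distribution $P_{UXX'}$ such that $P_{XX'|U=u}\in\mcl K(\mcl X)$ for all $u$ and $P_{XX'}$ separates $(\mcl W,E^*)$.
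\end{lemma}

Let $|\mcl Y|>k$ and $0<R<\log k$. Suppose that codes of some composition $Q'$ attain $\Eex(R,Q,\cdot)$ over $\mcl W$.

We first show that $Q'=Q$. Let $V$ be a $k$-ary symmetric channel, positive on $k$ of the outputs, with $I(Q,V)=R$. Put $W(y|x)=V(y|x)^2/\kappa$, where $\kappa=\sum_yV(y|x)^2$. Each row of $V$ has entropy $\log k-R$, so $D(V\|W|Q')=\log(k\kappa)-R$. This is positive because $V\ne W$. By the Gibbs variational inequality,
\begin{align}
\Eex(R,Q,W)\ge-\log\sum_{x,x'}Q(x)Q(x')e^{-d_W(x,x')}-R=\log(k\kappa)-R .
\end{align}
If $Q'\ne Q$, then $Q'V$ is not equiprobable, so $I(Q',V)<R$. For small $t>0$, the channel $(1-t)V+tW$ still has mutual information below $R$, and its divergence from $W$ is at most $(1-t)[\log(k\kappa)-R]$. This contradicts Theorem~\ref{thm:ck}(b).

Next, let $X\sim Q$ and let $H_j$ be the entropy of $\min\{X,j\}$. Choose $j\le k-1$ with $H_j\le R<H_{j+1}$, and define
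\begin{align}
T\triangleq\min\{X,j\},\quad B\triangleq\one\{X>j\},\quad \beta\triangleq\mathbb P[X\ge j],\quad p\triangleq\mathbb P[B=1\,|\,X\ge j].
\end{align}
Define $T'$ and $B'$ from $X'$ in the same way. Let $J(\rho)$ be the mutual information between two Bernoulli$(p)$ variables with correlation coefficient $\rho$. It increases strictly from $0$ to $h_2(p)$ on $[0,1]$, and $H_{j+1}=H_j+\beta h_2(p)$. Hence there is a $\rho\in[0,1)$ with $H_j+\beta J(\rho)=R$. Put $\Delta\triangleq2\beta p(1-p)(1-\rho)>0$.

Consider two channels $W,W'$ with the $j+2\le|\mcl Y|$ outputs $1,\ldots,j-1,\mathsf a,\mathsf b,\mathsf c$. Both transmit the inputs $x<j$ noiselessly. On the other inputs they are given by
\begin{align}
W=\begin{bmatrix}\frac12&0&\frac12\\ \varepsilon&1-\varepsilon&0\end{bmatrix},\qquad
W'=\begin{bmatrix}1-\varepsilon&\varepsilon&0\\ 0&\frac12&\frac12\end{bmatrix},
\end{align}
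where the rows correspond to $x=j$ and $x>j$, the columns to $\mathsf a,\mathsf b,\mathsf c$, and $\varepsilon=e^{-L}\le1/2$. For both channels, the Bhattacharyya distance is infinite when $T\ne T'$, and at least $L/2$ when $B\ne B'$.

A distribution that is feasible in \eqref{eq:Eex} and has a finite value therefore has $T=T'$. If $\rho'$ is its correlation coefficient between $B$ and $B'$ given $X\ge j$, then $R\ge I(X;X')\ge H_j+\beta J(\rho')$. Thus $\rho'\le\rho$ and $\mathbb P[B\ne B']\ge\Delta$. Consequently,
\begin{align}\label{eq:exlow}
\min\{\Eex(R,Q,W),\ \Eex(R,Q,W')\}\ge\frac{\Delta L}2-R .
\end{align}

Apply Lemma~\ref{lem:elias} with $U=(T,\tilde B)$. Here $\tilde B=0$ if $X<j$; given $X\ge j$, it is generated from $B$ so as to be Bernoulli$(p)$ and to have correlation coefficient $\rho$ with $B$. Then $I(U;X)=R$. The separating distribution given by the lemma has $T=T'$. Given $U$, it is a mixture of i.i.d.\ pairs, so the concavity of $q\mapsto q(1-q)$ yields
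\begin{align}
\mathbb P[B=1,B'=0]\le\mathbb E[\operatorname{Var}(B|U)]=\beta p(1-p)(1-\rho^2)=\frac{\Delta(1+\rho)}2 .
\end{align}

Let $V$ output $x$ when $x=x'<j$. When $x,x'\ge j$, let it output $\mathsf a$, $\mathsf b$, $\mathsf c$ for $(B,B')=(0,0)$, $(1,1)$, $(0,1)$, respectively, and an equiprobable element of $\{\mathsf a,\mathsf b\}$ for $(B,B')=(1,0)$. The remaining pairs have probability zero, and $V$ is arbitrary on them. The divergences of $V$ from $W$ and from $W'$ are at most $L/2$ when $(B,B')=(1,0)$, and at most $\log2$ on the other pairs that occur. Hence
\begin{align}\label{eq:Dup}
\max\{D_1,D_2\}\le\log2+\frac{\Delta(1+\rho)L}4 .
\end{align}

Since $\rho<1$, we can fix $L$ so that the bound in \eqref{eq:Dup} is strictly below the bound in \eqref{eq:exlow}. Finally, mix $W$ and $W'$ with the equiprobable output distribution, the latter having weight $\eta>0$. This makes $V$ admissible, and it increases $D_1$ and $D_2$ by at most $-\log(1-\eta)$. The expurgated exponent is lower semicontinuous in the channel, being the minimum over a compact set of a jointly lower semicontinuous function. For small $\eta$, both divergences thus remain below both expurgated exponents. This contradicts separation.

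\subsection{Three or more inputs}

Let $k\ge3$. We give a finite family of positive binary-output channels that violates condition (ii) of Theorem~\ref{thm:zero} for $E^*=\Eex(0,Q,\cdot)$. This covers every $|\mcl Y|\ge2$.

For each letter $i$, include the channel that sends $\one\{x=i\}$ through a BSC with crossover probability $1/4$. For this channel, \eqref{eq:test1} reads $\mathbb P[X=i\ne X']\ge\frac1k(1-\frac1k)$. Summing over $i$ gives $\mathbb P[X=X']\le1/k$. Every distribution on $\mcl X$ other than $Q$ has squared Euclidean norm larger than $1/k$, so the only candidate in $\mcl K(\mcl X)$ is $Q\times Q$.

Include also the two channels defined by $u_x=(1,\sqrt\varepsilon\,\xi_x)$ and $v_x=(1,\sqrt\varepsilon\,\zeta_x)$, where
\begin{align}
\xi=(1,8,9,1,\ldots,1),\qquad \zeta=(3,3,12,1,\ldots,1).
\end{align}
Put $m_\xi(r)=\mathbb E[\xi_X^r]$ and $m_\zeta(r)=\mathbb E[\zeta_X^r]$. The identities
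\begin{align}
1+8+9=3+3+12,\qquad 1^1\,8^8\,9^9=3^3\,3^3\,12^{12}
\end{align}
show that $m_\xi$ and $m_\zeta$ have the same value and the same derivative at $r=1$. On the other hand, $m_\zeta(2)-m_\xi(2)=16/k$. Expanding the logarithms in \eqref{eq:Psi}, uniformly in $s\in[0,1]$,
\begin{align}
\Psi(s)&=\varepsilon F_1(s)-\tfrac12\varepsilon^2F_2(s)+O(\varepsilon^3),\\
F_i(s)&\triangleq s\,m_\xi(i)^2+(1-s)\,m_\zeta(i)^2-m_\xi(2is)\,m_\zeta(2i(1-s)).
\end{align}
We have $F_1(\frac12)=F_1'(\frac12)=0$ and
\begin{align}
F_1''(s)=-4\,\mathbb E\big[\xi_X^{2s}\zeta_{X'}^{2-2s}\log^2(\xi_X/\zeta_{X'})\big]<0 ,
\end{align}
so $F_1(s)\le-c_1(s-\frac12)^2$ for some $c_1>0$. Also $F_2(\frac12)=\frac12(16/k)^2$, so $F_2(s)\ge128/k^2-c_2|s-\frac12|$ for some $c_2$. Completing the square gives $\max_s\Psi(s)\le-64\varepsilon^2/k^2+O(\varepsilon^3)$, which is negative for small $\varepsilon$. By \eqref{eq:test2}, $Q\times Q$ does not separate.

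Together with Theorem~\ref{thm:binary}, these two arguments prove our last result.

\begin{theorem}\label{thm:alph}
Let $|\mcl X|,|\mcl Y|\ge2$, and consider the function $\Eex(R,\Qu,\cdot)$ on all channels from $\mcl X$ to $\mcl Y$.
\begin{enumerate}
\item[(a)] If $|\mcl X|=|\mcl Y|=2$, it is universally attainable at every $R\in(0,\log2)$.
\item[(b)] If $|\mcl Y|>|\mcl X|$, it is universally attainable at no $R\in(0,\log|\mcl X|)$.
\item[(c)] If $|\mcl X|\ge3$, it is not universally attainable at any sufficiently small $R>0$.
\end{enumerate}
In particular, it is universally attainable at all rates in $(0,\log|\mcl X|)$ if and only if $|\mcl X|=|\mcl Y|=2$.
\end{theorem}

\begin{remark}
For binary inputs, $\Qu$ maximizes the expurgated exponent of every channel. Thus, at each rate in $(0,\log2)$, the optimized exponent $\Eex(R,\cdot)$ is universally attainable if and only if $|\mcl Y|=2$. The four outputs used in \cite{mdg} can be reduced to three, and no further. When $|\mcl X|\ge3$ and $|\mcl Y|\le|\mcl X|$, we do not determine the full set of rates at which universality fails.
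\end{remark}

\appendices

\section{Proofs of Lemmas~\ref{lem:pair} and~\ref{lem:ramsey}}\label{app:a}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $m,m'$ be the two messages. Suppose that an admissible $V$ has $D_1<E^*(W)$ and $D_2<E^*(W')$. Draw $\bs Y$ from $\mu\triangleq\prod_iV(\cdot|x_{m,i},x_{m',i})$. By Chebyshev's inequality, with probability tending to one, $\mu(\bs Y)$ is at most $e^{n(D_1+o(1))}W^n(\bs Y|\bs x_m)$ and at most $e^{n(D_2+o(1))}W'^n(\bs Y|\bs x_{m'})$. Every output is an error for at least one of $m,m'$. Therefore
\begin{align}
e^{n(D_1+o(1))}p_{e,m}(W)+e^{n(D_2+o(1))}p_{e,m'}(W')\ge1-o(1).
\end{align}
By \eqref{eq:attain}, the left-hand side tends to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ramsey}]
Fix $\eta>0$ and an integer $L\ge1/\eta$. Partition the distributions on $\mcl A^2$ into finitely many cells of $\ell_1$ diameter at most $\eta$, and color each pair $i<j$ by the cell of $\hat P_{\bs x_i\bs x_j}$. By Ramsey's theorem, if $M_0$ is large enough, there are $2L$ indices all of whose pairs have the same color. Let $P$ be the joint type of one such pair, and put $\tau=\sum_aP(a,a)$.

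Let $p_t$ and $q_t$ be the empirical distributions of position $t$ among the first $L$ and the last $L$ of these sequences. Averaging the joint types of pairs gives
\begin{gather}
\Big\|\frac1n\sum_tp_t\times q_t-P\Big\|_1\le\eta,\qquad
\frac1n\sum_t\langle p_t,q_t\rangle\ge\tau-\eta,\\
\frac1n\sum_t\|p_t\|^2\le\tau+\eta+\frac1L,\qquad
\frac1n\sum_t\|q_t\|^2\le\tau+\eta+\frac1L .
\end{gather}
Hence $\frac1n\sum_t\|p_t-q_t\|^2\le6\eta$. By the Cauchy--Schwarz inequality, $P$ is within $\eta+\sqrt{6|\mcl A|\eta}$ of $\frac1n\sum_tp_t\times p_t\in\mcl K(\mcl A)$. It remains to take $\eta$ small.
\end{proof}

\section{Proof of Lemma~\ref{lem:elias}}\label{app:b}

Suppose first that $I(U;X)<R$. Keep a single type class $Q_n$ of codewords, and choose joint types $P_n\to P_{UX}$ with $X$-marginal $Q_n$. Draw $\bs u$ uniformly from the type class of the $U$-marginal of $P_n$. Each codeword has joint type $P_n$ with $\bs u$ with probability $e^{-n(I(U;X)+o(1))}$. Hence, for some choice of $\bs u$, the number of such messages tends to infinity.

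Apply Lemma~\ref{lem:ramsey} to the corresponding sequences $(u_i,x_{m,i})_{i\le n}$ over $\mcl U\times\mcl X$. Along a subsequence, we obtain pairs of distinct messages whose joint types converge to an element of $\mcl K(\mcl U\times\mcl X)$ in which the two $U$-coordinates agree. This limit defines $P_{UXX'}$. For each $u$, the matrix $P_{UXX'}(u,\cdot,\cdot)$ is a sum of outer products of nonnegative vectors with themselves, so its normalization lies in $\mcl K(\mcl X)$. By Lemma~\ref{lem:pair}, $P_{XX'}$ separates.

If $I(U;X)=R$, replace $U$ by an erasure symbol with probability $\gamma$, independently of $(U,X)$. The mutual information becomes $(1-\gamma)R<R$, so the first case applies. Let $\gamma\downarrow0$ and take a convergent subsequence of the resulting distributions. The limit has the required properties, since $\mcl K(\mcl X)$ and the set of separating distributions are closed.\hfill$\square$

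\end{document}
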